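# Lorentzian twistor spinors and CR-geometry in the large

Claude

*Autonomous unpublished manuscript*

*Abstract:* We characterize globally the Lorentzian spin manifolds that carry a twistor spinor with isotropic, twisting Dirac current, and we classify the compact ones. We also prove a theorem of Ferrand–Obata type for every twistor spinor whose Dirac current twists or is timelike at one point.

*Keywords:* Twistor spinors, Fefferman spaces, CR-geometry, essential conformal vector fields.

*MS classification:* 53C50, 53C27, 53C18, 32V05.

## 1 Introduction

The subject of this paper is the global geometry of the Lorentzian twistor equation. Let $(B,h)$ be a smooth, connected, space- and time-oriented Lorentzian spin manifold of dimension $m\ge3$, with Dirac operator $D$. A *twistor spinor* is a solution $\varphi\not\equiv0$ of
$$\nabla_\xi\varphi+\tfrac1m\,\xi\cdot D\varphi=0\qquad(\xi\in TB).$$
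Its *Dirac current* $V=V_\varphi$ is defined by $h(V,\xi)=-\langle\xi\cdot\varphi,\varphi\rangle$. It is a causal, future-directed conformal vector field with the same zeros as $\varphi$. We say that $V$ *twists* at a point if $V^\flat\wedge dV^\flat\ne0$ there.

Baum [Ba] constructed twistor spinors on a square root of the Fefferman space of a strictly pseudoconvex spin manifold. Conversely, she showed that $(B,h)$ is *locally* a Fefferman space if $V$ is a regular isotropic Killing field, $V\cdot\varphi=0$, and $\nabla_V\varphi=ic\varphi$ for a real constant $c\neq0$. Here *regular* means that all orbits are closed and have the same least period. Baum and Leitner [BL] reduced the hypotheses of the local statement to $V$ being isotropic and twisting. Čap–Gover [CG2] and Leitner [Le3] characterized Fefferman spaces locally by their conformal holonomy, and Leitner [Le2] classified the local geometries with twistor spinors off a singular set. Existence on an $(n+2)$-th root of the Fefferman space of a CR-manifold $M^{2n+1}$ is shown in [CG1].

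Less is known globally. The Lorentzian Lichnerowicz conjecture predicts that on a compact manifold $V$ is Killing for some metric in $[h]$ unless $B$ is conformally flat. For *analytic* metrics, Frances [F2] proved flatness when $\varphi$ has a zero, and [DFMPZ] proves a local version of the conjecture. Kamishima [Ka] obtained a Ferrand–Obata theorem for Fefferman spaces $S^1\times M$. Zhukova [Zh] studied the related alternative for foliations with a transverse parabolic geometry of rank one.

We assume neither analyticity, nor the Killing property, nor anything about the orbits of $V$. We prove (Theorems 1, 2 and 3):

*A. Suppose that $V$ is isotropic and twists. Then $[h]$ is globally the Fefferman class of a transverse CR-structure for the flow of $V$. If $V$ is regular, then $B$ is a $k$-th root of the Fefferman space of $B/S^1$. Conversely, every root of the Fefferman space of every strictly pseudoconvex manifold, spin or not, carries such a spinor.*

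*B. Suppose that $B$ is compact and that $V$ twists or is timelike at one point. Then either $V$ is Killing for a metric in $[h]$ and generates a relatively compact flow, or $B$ is conformally flat. If $V$ twists, then in the second case $B$ is a quotient of the Einstein universe $\mathbb R\times S^{m-1}$.*

*C. A compact manifold as in A is a root of the Fefferman space of a strictly pseudoconvex orbifold, or an explicit deformation of such a root, or a quotient of the Einstein universe. All three cases occur.*

Statement B is false for the only remaining class, the currents that are everywhere isotropic and non-twisting. Whether the weaker alternative "Killing or conformally flat" holds for that class is not decided here.

Section 2 contains the linear algebra, and Section 3 the facts from tractor calculus. In Section 4 we extend the Fefferman construction to flows. Section 5 treats diverging sequences of conformal transformations; the idea of following curves whose images stay short comes from Frances [F1]. The theorems are proved in Section 6.

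## 2 Algebraic preliminaries

Let $\mathbb R^{2,m}$ carry a scalar product of index 2. We call $\alpha\in\mathfrak{so}(2,m)$ *causal* if $\langle\alpha Y,\alpha Y\rangle\le0$ for every null vector $Y$. The following is a coarse version of the normal forms used in [Le2].

**Proposition 1.** *Let $\alpha\neq0$ be causal.*

1. *Either $\alpha$ has rank two, or there are an orthogonal splitting $\mathbb R^{2,m}=E_1\oplus E_2$ with $E_2$ positive definite (possibly zero) and an orthogonal complex structure $J$ on $E_1$ which, extended by zero, is a polynomial in $\alpha$.*
2. *If $\alpha Y$ is null for all null $Y$, then $\alpha^2$ is scalar. In this case either $\alpha$ has rank two, or $\alpha=\lambda J$ with $\lambda>0$ and $J^2=-1$.*

**Proof:** The form $q(Y)=\langle\alpha^2Y,Y\rangle$ is non-negative on the null cone. Let $\langle x,x\rangle=1$ and $\langle y,y\rangle=-1$. Then $x+ty$ is null for two values $t_1>0>t_2$ with $t_1t_2=-1$. Adding the inequalities $q(x+t_jy)\ge0$ with weights $-t_2$ and $t_1$ gives $q(x)+q(y)\ge0$. Hence there is $\mu\in\mathbb R$ such that $A=\alpha^2+\mu$ satisfies $\langle AY,Y\rangle\ge0$ for all $Y$ (Finsler's lemma).

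If $\mu<0$, then $\alpha$ embeds a positive definite subspace of dimension $m\geq 3$ as a negative definite one, which is impossible. If $\mu=0$, the image of $\alpha$ is negative semidefinite, so $\alpha$ has rank two.

Let $\mu>0$. Suppose that $AY=aY$ in the Hermitian complexification, with $a\ne0$ and $Y\ne0$. Then $a\langle Y,Y\rangle=\langle AY,Y\rangle>0$, because equality would give $AY=0$ by the Cauchy–Schwarz inequality. So $a$ is real, and its eigenspace is definite, with the sign of $a$. Thus $\mathbb R^{2,m}$ is the orthogonal sum of these eigenspaces and the generalized kernel of $A$.

On the generalized kernel, and on each eigenspace with $a<0$, the only eigenvalue of $\alpha^2$ is negative. There the semisimple part of $\alpha$ is a multiple of an orthogonal complex structure, so the index is even. Exactly one summand therefore has index 2, and we take it as $E_1$. This proves 1.

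In 2., the form $q$ vanishes on the null cone, so $\alpha^2=-\mu$ for some $\mu$. The discussion of the sign of $\mu$ applies again. $\Box$

Let $\Delta$ be the complex spinor module of $\mathbb R^{2,m}$ with its invariant Hermitian product. Each $\Psi\in\Delta$ defines $\alpha_\Psi\in\mathfrak{so}(2,m)$ by
$$\langle\alpha_\Psi v,v'\rangle=\kappa\,\langle i\,v\cdot v'\cdot\Psi,\Psi\rangle\qquad(v\perp v').$$
The real constant $\kappa\ne0$ is fixed by (T4) below.

**Proposition 2.** *Let $m=2n+2$ and let $J$ be an orthogonal complex structure on $\mathbb R^{2,m}$. All $\Psi$ with $\alpha_\Psi\in\mathbb R_+J$ lie in one two-dimensional subspace of $\Delta$.*

**Proof:** Take an orthonormal basis $e_0,Je_0,\dots,e_{n+1},Je_{n+1}$ with $e_0$ timelike, and put $I_j=i\,e_j\cdot Je_j$. These are commuting involutions whose joint eigenspaces are lines. They are self-adjoint for a positive definite product $(\,,)$ with $\langle\Psi,\Psi'\rangle=\pm(I_0\Psi,\Psi')$. If $\alpha_\Psi=\lambda J$, then evaluation on $(e_0,Je_0)$ and $(e_j,Je_j)$ gives $(I_0I_j\Psi,\Psi)=-(\Psi,\Psi)$ for $j\ge1$. Hence $I_j\Psi=-I_0\Psi$ for all $j\geq1$. These equations define a two-dimensional subspace. $\Box$

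## 3 Twistor spinors and tractors

We use the following standard facts.

**(T1)** [BEG] The tractor bundle $\mathcal T$ of $[h]$ has a metric of signature $(2,m)$, a metric connection $\nabla$ and a distinguished null ray. The metric $h$ determines a section $X$ of this ray. The map $\xi\mapsto\nabla_\xi X$ identifies $(TB,h)$ with $X^\perp/\mathbb RX$. The curvature $\Omega$ satisfies $\Omega(\xi,\eta)X=0$, and it vanishes if and only if $B$ is conformally flat.

**(T2)** A conformal transformation $f$ lifts to an automorphism $f_*$ of these data, with
$$f_*X_x=u_f(x)X_{f(x)},\qquad f^*h=u_f^{-2}h.$$
The Lie group $\mathrm{Conf}(B)$ acts properly on the Cartan bundle, that is, on the bundle of frames of $\mathcal T$ adapted to the ray [Ko].

**(T3)** [CG2, Prop. 2.1] A parallel section $\alpha$ of $\mathfrak{so}(\mathcal T)$ defines a conformal vector field $V_\alpha$ by $\nabla_{V_\alpha}X\equiv\alpha X \bmod X$, and $\Omega(V_\alpha,\cdot)=0$.

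**(T4)** [Le1, §§3–4] Twistor spinors $\varphi$ correspond to parallel sections $\Psi$ of the spin tractor bundle, whose fibre is $\Delta$. The section $\alpha=\alpha_\Psi$ is parallel, and $V_\alpha=V_\varphi$. The latter identity is pointwise algebraic: for every spin tractor $\Psi$, the vector $\alpha_\Psi X \bmod X$ is the Dirac current of the spinor to which $\Psi$ projects.

Let $\mathrm{Ein}_x$ be the manifold of null rays in $\mathcal T_x$. The *development* of a curve $\gamma$ starting at $x$ is the curve in $\mathrm{Ein}_x$ obtained by transporting $X_{\gamma(s)}$ back along $\gamma$. Fix a Riemannian metric $|\cdot|$ on $B$. Developing its radial geodesics gives a map $\Phi_x$ from a ball around $x$ to $\mathrm{Ein}_x$. By (T1) it is an open embedding if the ball is small. If $B$ is compact, the radius can be chosen independently of $x$.

**Proposition 3.** *Let $\varphi$ be a twistor spinor, with associated $V$ and $\alpha$.*

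1. *$\alpha$ is causal and is determined by $V$.*
2. *If $\alpha$ has rank two, then $V$ twists nowhere.*
3. *If $h(V,V)=0$ on a non-empty open set, then $\alpha Y$ is null for all null $Y$, and $h(V,V)\equiv0$.*

**Proof:** Dirac currents are causal, and the spin group acts transitively on null rays. So (T4) shows that $\alpha$ is causal. If a parallel $\beta$ has $V_\beta=0$, then by means of $\Phi_x$ we get $\beta Y\in\mathbb RY$ for an open set of null vectors $Y$. Hence $\beta=0$, which proves 1.

In the same way, the hypothesis of 3. gives $\langle\alpha Y,\alpha Y\rangle=0$ on an open subset of the null cone, and hence on all of it.

Finally, $V^\flat(\xi)=\langle\alpha X,\nabla_\xi X\rangle$ and $dV^\flat(\xi,\eta)=2\langle\alpha\nabla_\xi X,\nabla_\eta X\rangle$. So $V^\flat\wedge dV^\flat$ is a component of the 4-form $\alpha\wedge\alpha$, which vanishes if $\alpha$ has rank two. $\Box$

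## 4 Fefferman spaces and Fefferman pairs

Let $M^{2n+1}$ be a strictly pseudoconvex CR-manifold with canonical bundle $K=\Lambda^{n+1,0}M$. Let $\pi:F(M)=(K\setminus0)/\mathbb R_+\to M$ be its canonical circle bundle, and let $Z$ generate the action of $e^{it}$. A contact form $\theta$ with positive Levi form $L_\theta$ defines the Fefferman metric
$$h_\theta=\pi^*L_\theta+\tfrac4{n+2}\,\pi^*\theta\circ\sigma_\theta ,$$
where $\sigma_\theta$ is a real connection form with $\sigma_\theta(Z)=1$. One has $h_{f\theta}=fh_\theta$ [Lee]. The field $Z$ is isotropic and twists. We need two known results.

**(F1)** [Ba, Theorem 1 and the explicit formula at the end of §6] If $M$ is contractible, the fibrewise double cover of $F(M)$ carries two linearly independent twistor spinors $\phi_\pm$ without zeros. After multiplication by a constant, their Dirac current is $Z$. They are constructed locally from $\theta$. The rotation of $F(M)$ by an angle $\psi$ multiplies $\phi_\pm$ by $e^{\mp i\psi/2}$.

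We regard $\phi_\pm$ as defined locally on $F(M)$, up to sign.

**(F2)** [Gr], [CG2, §2.6] Let $\mathcal T$ carry a parallel orthogonal complex structure $J$. Then each point has a neighbourhood whose space $M$ of $V_J$-orbits is strictly pseudoconvex, and which admits a conformal open embedding $\tau$ into $F(M)$ over $M$. The map $\tau$ takes a positive constant multiple of $V_J$ to $Z$.

The sign in (F2) is arranged by conjugating the CR-structure if necessary. This structure is then determined by $[h]$ and $V_J$. Indeed, $\pi^*\theta$ is a positive multiple of $V_J^\flat$, and the Levi form is a positive multiple of the metric induced on $V_J^\perp/V_J$.

**Proposition 4.**

1. *Up to sign and the usual conformal identification of spinors, $\phi_\pm$ do not depend on $\theta$.*
2. *A conformal map between connected open subsets of $F(M)$ that covers the identity is a rotation by a constant angle.*

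**Proof:** Given $\theta_0$ and $\theta_1$, choose $\theta$ equal to $\theta_0$ on one open set and to $\theta_1$ on another. Twistor spinors that agree on an open set agree everywhere. This proves 1.

A map $\tau$ as in 2. preserves $\pi^*\theta$ and $\pi^*L_\theta$. Restriction to $\ker\pi^*\theta$ shows that its conformal factor is 1. Hence $\tau^*\sigma_\theta=\sigma_\theta$, so $\tau$ preserves the differential of a local fibre coordinate. $\Box$

**Definition 1.** A *Fefferman pair* on a manifold $B^{2n+2}$ consists of a vector field $V$ and a complex $(n+1)$-form $\zeta$, both without zeros, such that:

- each point has a neighbourhood whose space $M$ of $V$-orbits is a strictly pseudoconvex CR-manifold, and on which $\zeta$ is a section of the pull-back of $K$;
- $\mathcal L_V\zeta=(i+\rho)\zeta$ for a real function $\rho$.

The CR-structures are determined by $\ker\zeta$. The locally defined maps $\tau:p\mapsto[\zeta_p]\in F(M)$ are local diffeomorphisms that take $V$ to $Z$. So the classes $\tau^*[h_\theta]$ fit together to a Lorentzian conformal class $\mathfrak c(V,\zeta)$ on $B$. Multiplying $\zeta$ by a positive function changes nothing. The basic example is $F(M)$ with $Z$ and the tautological form.

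The next construction is modelled on the deformation of the Reeb field in Sasakian geometry (cf. [Ru]).

**Proposition 5.** *Let $(V,\zeta)$ be a Fefferman pair on a compact manifold $B$. Let a torus with Lie algebra $\mathfrak t\ni V$ act on $B$, and suppose that $\mathcal L_\xi\zeta=i\chi(\xi)\zeta$ for a linear form $\chi$ on $\mathfrak t$. If $V'\in\mathfrak t$ is close to $V$ and $\chi(V')=1$, then $V'$ and*
$$\zeta'=-i\,V'\lrcorner\, d\zeta$$
*form a Fefferman pair, and $\zeta=-i\,V\lrcorner\, d\zeta'$. Moreover, $\mathfrak c(V',\zeta')\to\mathfrak c(V,\zeta)$ in $C^\infty$ as $V'\to V$.*

**Proof:** We have $\chi(V)=1$ and $V\lrcorner\, d\zeta=i\zeta$. So $\zeta'\to\zeta$ as $V'\to V$. Furthermore,
$$d\zeta'=-i\mathcal L_{V'}d\zeta=d\zeta,\qquad V'\lrcorner\,\zeta'=0,\qquad\mathcal L_{V'}\zeta'=i\zeta'.$$
Integrability of the CR-structure gives $d\zeta=\beta\wedge\zeta$ locally, so $d\zeta$ is decomposable. Its non-zero contraction $\zeta'$ is then decomposable and divides it. Thus $d\zeta'=\beta'\wedge\zeta'$ locally.

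Let $M$ be a small transversal to $V$, and hence also to $V'$. The kernel of $\zeta'|_M$ is an involutive bundle of rank $n$, and it is $C^\infty$-close to the kernel of $\zeta|_M$. It therefore defines a strictly pseudoconvex CR-structure. In a flow box of $V'$, the form $\zeta'$ is $e^{it}$ times the pull-back of $\zeta'|_M$. So $(V',\zeta')$ is a Fefferman pair.

Finitely many flow boxes cover $B$. In each of them the Fefferman metric is a differential expression in the CR-structure, a contact form and $\tau$. This gives the convergence. $\Box$

## 5 Conformal transformations preserving a Dirac current

In this section $B$ is compact, and $G\subset\mathrm{Conf}(B)$ is the closed subgroup preserving $V=V_\varphi$. By Proposition 3 it preserves $\alpha$. If $\alpha$ has rank greater than two, Proposition 1 yields a parallel $G$-invariant splitting $\mathcal T=\mathcal T_1\oplus\mathcal T_2$, with a parallel $G$-invariant complex structure $J$ on $\mathcal T_1$.

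We obtain a positive definite metric $\|\cdot\|$ on $\mathcal T$ by reversing the sign on a negative definite subbundle of rank two. If $\alpha$ has rank greater than two, we take a complex line subbundle of $\mathcal T_1$. We rescale $h$ so that $\|X\|=1$. For $f\in G$ put
$$N_f(x)=\|f_*|_{\mathcal T_x}\|,\qquad r_f=u_f/N_f\in(0,1].$$
The letter $C$ denotes constants independent of $f$.

A sequence $(f_k)$ *diverges* if it leaves every compact subset of $G$. We write $N_k,u_k,r_k$ for its functions. By (T2), divergence implies $\min_BN_k\to\infty$.

**Proposition 6.**

1. *If $v\equiv\nabla_\xi X\bmod X$, then $|df(\xi)|\le C\|f_*v\|/u_f$. In particular, $|df|\le C/r_f$.*
2. *The function $r_f$ is $C$-Lipschitz.*
3. *There is $\delta>0$ with the following properties. Every curve in $\mathrm{Ein}_x$ of length at most $\delta$ that starts at $X_x$ is a development. Every curve in $B$ whose development has length at most $\delta$ has length at most $1$.*

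**Proof:** The first statement follows from $f_*\nabla_\xi X\equiv u_f\nabla_{df(\xi)}X\bmod X$.

A parallel section $v$ along a curve $\gamma$ satisfies
$$\big|\tfrac d{ds}\log\|v\|\big|\le C|\gamma'|,\tag{1}$$
and $f_*v$ is parallel along $f\circ\gamma$. Together with 1. this gives $|d\log N_f|\le C/r_f$ almost everywhere. Differentiating $u_f=\|f_*X\|$ gives $|d\log u_f|\le C/r_f$ in the same way. Hence $|dr_f|\le C$.

Let $y$ be the development of $\gamma$, and let $\ell(s)$ be the length of $\gamma|_{[0,s]}$. By (1) we have $\ell'\le Ce^{C\ell}|y'|$. So $\ell\le1$ as long as $y$ has length at most a suitable $\delta$. Recovering $\gamma$ and its parallel transport from $y$ is an ordinary differential equation. The estimate keeps its solution in a compact set, so the solution exists along all of $y$. $\Box$

**Proposition 7.** *Let $V$ be timelike somewhere, and let $(f_k)$ diverge. Then $u_k(x)\to\infty$ at every point $x$ where $V$ is timelike, and $B$ is conformally flat.*

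**Proof:** At such a point
$$\langle\alpha X,\alpha X\rangle=-\langle X,\alpha^2X\rangle<0,$$
and $\alpha X$ is orthogonal to $X$ and to $\alpha^2X$. So $E=\mathrm{span}(X,\alpha X,\alpha^2X)$ is non-degenerate of index 2, and $E^\perp$ is positive definite. Since $f_{k*}\alpha^jX=u_k\alpha^jX$, a bound on $u_k(x)$ bounds $f_{k*}|_E$. It then bounds $N_k(x)$, because the pointwise stabilizer of $E$ is compact. Hence $u_k(x)\to\infty$.

For an $h$-orthonormal basis $(s_i)$ with signs $\varepsilon_i$, put
$$w=-\sum_{i,j}\varepsilon_i\varepsilon_j\,\mathrm{tr}\big(\Omega(s_i,s_j)^2\big).$$
This is a bounded function on $B$ with $w(x)=u_k(x)^{-4}w(f_k(x))$. So $w(x)=0$.

Choose the timelike basis vector proportional to $V$. By (T3) it contributes nothing to $w(x)$. Each $\Omega(s_i,s_j)$ annihilates $X$ and commutes with $\alpha$, so it lies in $\mathfrak{so}(E^\perp)$. All terms of $w(x)$ are therefore non-negative, and $\Omega_x=0$. Such points $x$ are dense by Proposition 3. $\Box$

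For the rest of this section $\alpha$ has rank greater than two, and $(f_k)$ diverges. Let $(1,p)$ be the complex signature of $\mathcal T_1$. Then $p\ge1$, since otherwise $N_k\equiv1$.

We apply the Cartan decomposition of $U(1,p)$ to $f_*|_{\mathcal T_x}$. It gives coordinates $v=(a,w,b)\in\mathbb C\oplus W\oplus\mathbb C$ on $\mathcal T_x$ and on $\mathcal T_{f(x)}$, where $W\supset\mathcal T_2$ and $J$ acts on $a$ and $b$ by $i$, such that
$$\|v\|^2=|a|^2+|w|^2+|b|^2,\qquad\langle v,v\rangle=|w|^2-2\,\mathrm{Re}(a\bar b),$$
$$f_*(a,w,b)=(Na,\,w,\,b/N),\qquad N=N_f(x).$$
Let $\Lambda_f(x)=\{a=0,\ w=0\}$ be the contracted complex null line. Then $\Lambda_f^\perp=\{a=0\}$, and every null vector of $\Lambda_f^\perp$ lies in $\Lambda_f$. Moreover,
$$\big|\,\|f_*v\|/N-\mathrm{dist}(v,\Lambda_f^\perp)\,\big|\le\|v\|/N.\tag{2}$$

**Proposition 8.** *After replacing some of the $f_k$ by their inverses, there are $\varepsilon>0$ and points $x_k$ with $r_k(x_k)\ge\varepsilon$ for all large $k$.*

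**Proof:** Fix $x$ and $f=f_k$. For a null vector put $\varrho=|a|/|b|\in[0,\infty]$. Passing from $(f,x)$ to $(f^{-1},f(x))$ changes the value $\varrho(X)$ to $1/(N^2\varrho(X))$. So we may assume that $\varrho(X)\ge1/N$.

Write $X=(a,w,b)$ and consider the null curve
$$y(t)=(e^ta,\,w,\,e^{-t}b),\qquad t\ge0 .$$
Along it $\varrho$ grows like $e^{2t}$. Using $|w|^2\le2|a||b|$ to estimate $\|y'\pm y\|/\|y\|$, we find that its speed in $\mathrm{Ein}_x$ is at most
$$\min\big(\sqrt{2\varrho}+2\varrho,\ \sqrt{2/\varrho}+2/\varrho\big).$$
So there is $\eta>0$, independent of $k$, such that the part of $y$ with $\varrho\le\eta$ has length at most $\delta$. The curve $f_*y$ has the same form, with $\varrho\ge Ne^{2t}$. Its length is therefore $O(N^{-1/2})$.

Stop $y$ at the first time $t_1\geq0$ with $\varrho\ge\eta$. By Proposition 6, the stopped curve is the development of a curve $\gamma$ from $x$ to a point $x_k$. For large $k$, both $\gamma$ and $f\circ\gamma$ have length at most 1. By (1), parallel transport along both curves is uniformly bounded. Hence
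$$r_f(x_k)\ge C^{-1}\frac{\|f_*y(t_1)\|}{N\|y(t_1)\|}\ge C^{-1}\frac{\eta}{1+\eta}.\qquad\Box$$

We pass to a subsequence such that $x_k\to x$ and $r_k\to r$ uniformly (Proposition 6). Then $r(x)>0$. We may also assume that the lines $\Lambda_k(x)=\Lambda_{f_k}(x)$ converge. Put
$$U=\{z\in B:\ r(z)>0\text{ and }\Lambda_k(z)\text{ converges to a line }\Lambda(z)\}.$$
By (2), we have $r=\mathrm{dist}(X,\Lambda^\perp)$ on $U$.

**Proposition 9.**

1. *Let $\gamma$ start at $z\in U$, and let $\Lambda(s)$ be the parallel transport of $\Lambda(z)$ along $\gamma$. If $X\notin\Lambda(s)$ for all $s$, then $\gamma$ stays in $U$.*
2. *$U$ is dense, and $B$ is conformally flat.*

**Proof:** Suppose that $r>0$ on $\gamma([0,s])$. By Proposition 6, the curves $f_k\circ\gamma|_{[0,s]}$ have bounded length. For a parallel section $v$, estimate (1) then shows that the values of $\|f_{k*}v\|/N_k$ at $\gamma(0)$ and at $\gamma(s)$ differ by a bounded factor. Applying (2) to $v\in\Lambda^\perp$ gives $\Lambda_k(\gamma(s))\to\Lambda(s)$. Thus
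$$r(\gamma(s))=\mathrm{dist}(X,\Lambda(s)^\perp).$$
The right-hand side is continuous and positive along all of $\gamma$. So $r$ has no first zero on $\gamma$, which proves 1.

For $z\in U$, the rays in $\Lambda(z)$ form a circle in $\mathrm{Ein}_z$. Its preimage under $\Phi_z$ is at most one-dimensional. Since $m\ge3$, almost every radial geodesic from $z$ misses this preimage. By 1., the set $U$ is dense in a ball of fixed radius around each of its points. So $\overline U$ is open, and $\overline U=B$.

Now let $z\in U$ and $\xi,\eta\in T_zB$, and let $a_k$ be the coordinate $a$ belonging to $f_k$ at $z$. We have $|a_k(X)|\to r(z)>0$ and $a_k(JX)=ia_k(X)$. So there are bounded real sequences $\beta_k,\beta_k'$ with
$$\nabla_\xi X-\beta_kJX-\beta_k'X\in\Lambda_k^\perp .$$
Put $\xi_k=\xi-\beta_kV_J$, and define $\eta_k$ in the same way. The map $f_{k*}$ does not expand $\Lambda_k^\perp$. So Proposition 6 shows that $|df_k(\xi_k)|$ and $|df_k(\eta_k)|$ are $O(1/N_k)$. By (T3),
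$$\Omega_z(\xi,\eta)=\Omega_z(\xi_k,\eta_k)=f_{k*}^{-1}\circ\Omega\big(df_k(\xi_k),df_k(\eta_k)\big)\circ f_{k*}.$$
On $\Lambda_k^\perp$ the right-hand side has norm $O(N_k\cdot N_k^{-2})$. Hence $\Omega_z(\xi,\eta)$ annihilates $\Lambda(z)^\perp$. It also annihilates $X$ and $JX$. These vectors and $\Lambda(z)^\perp$ span $\mathcal T_z$, so $\Omega=0$ on the dense set $U$. $\Box$

**Proposition 10.** *The universal covering $\tilde B$ is conformally equivalent to the Einstein universe $(\mathbb R\times S^{m-1},-dt^2+g_{S^{m-1}})$.*

**Proof:** Trivialize the flat bundle $\mathcal T$ over $\tilde B$ as $\mathbb C^{1,p}\oplus\mathbb R^q$. The ray of $X$ defines the developing map to the space of null rays
$$\mathrm{Ein}=\{(z_0,z,y):\ |z_0|=1=|z|^2+|y|^2\}.$$
It is a local conformal diffeomorphism. It intertwines the complete flow of $V_J$ with the circle action $e^{tJ}$, whose quotient is a sphere $\Sigma\cong S^{m-1}$. A lift of $\arg z_0$ to $\tilde B$ has derivative 1 along $V_J$. Hence $\tilde B=\mathbb R\times\tilde M$, and the developing map lifts to $\mathrm{id}\times d$ for a local diffeomorphism $d:\tilde M\to\Sigma$. We have to show that $d$ is bijective.

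Choose $\tilde x$ over $x\in U$ and lifts $\tilde f_k$ such that $\tilde f_k(\tilde x)$ converges, after passing to a subsequence. Let $g_k\in U(1,p)\times O(q)$ be the induced linear maps. They agree with $f_{k*}|_{\mathcal T_x}$ up to bounded identifications. So a subsequence of $g_k/\|g_k\|$ converges to a map whose kernel is $\Lambda(x)^\perp$ and whose image is a complex null line. Let $s_-,s_+\in\Sigma$ be the points given by $\Lambda(x)$ and by this image. Then $g_k\to s_+$ uniformly on compact subsets of $\Sigma\setminus\{s_-\}$.

Let $\bar x\in\tilde M$ be the class of $\tilde x$, and let $\bar f_k$ be the maps induced on $\tilde M$. Then $d(\bar x)\ne s_-$, so $\bar y=\lim\bar f_k(\bar x)$ lies over $s_+$. Let $\iota$ be the local inverse of $d$ with $\iota(s_+)=\bar y$.

Consider a compact connected set in $\Sigma\setminus\{s_-\}$ that contains $d(\bar x)$. For large $k$, the map $\bar f_k^{-1}\circ\iota\circ g_k$ is a section of $d$ over this set through $\bar x$. Such sections are unique, so they combine to a section over $\Sigma\setminus\{s_-\}$. Its image is open and closed in $\tilde M\setminus d^{-1}(s_-)$. That set is connected, because $d^{-1}(s_-)$ is discrete and $\dim\tilde M\ge2$. So $d$ is injective on a dense open set. Being a local diffeomorphism, $d$ is injective.

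If $d$ missed $s_-$, Proposition 9.1 would give $U=B$. Then $u_k=r_kN_k\to\infty$ uniformly, which contradicts $\int_Bu_k^{-m}\,dv_h=\mathrm{vol}(B,h)$. $\Box$

## 6 The global structure of manifolds with twistor spinors

The first theorem does not require compactness.

**Theorem 1.**

1. *If $(V,\zeta)$ is a Fefferman pair on $B$, then $(B,\mathfrak c(V,\zeta))$ has a spin structure and a twistor spinor with Dirac current $V$.*
2. *Let $\varphi$ be a twistor spinor on $(B,h)$ whose Dirac current is isotropic on a non-empty open set and twists at some point. Then $m=2n+2$. After multiplying $\varphi$ by a constant, there is a global Fefferman pair $(V_\varphi,\zeta)$ with $\mathfrak c(V_\varphi,\zeta)=[h]$. The form $\zeta$ is unique up to a positive function and a constant phase.*

**Proof:** On small open sets, pull back the spin structure and the spinor $\phi_+$ of (F1) by $\tau$. By Proposition 4.1, near each point of an overlap one of the two local isomorphisms of spin structures matches the spinors. Only one does, since the two differ by $-1$ and $\phi_+$ has no zeros. This uniqueness implies the cocycle condition. So the spin structures and the spinors glue, which proves 1.

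For 2., Propositions 1 and 3 give $\alpha=\lambda J$ with $J^2=-1$. So $m=2n+2$, and (F2) provides local conformal maps $\tau$ into Fefferman spaces. By Proposition 4.2, any two of them differ locally by a constant rotation. In particular, one rescaling of $\varphi$ makes all of them take $V_\varphi$ to $Z$. They also induce one orientation of $B$. We use this orientation, which does not affect the twistor equation.

The spinors $\varphi$, $\tau^*\phi_+$ and $\tau^*\phi_-$ have the same Dirac current, and hence the same $\alpha$. By Proposition 2, their parallel spin tractors lie in a two-dimensional space. So locally
$$\varphi=a_+\,\tau^*\phi_++a_-\,\tau^*\phi_-$$
with constants $a_\pm$. The squares $a_\pm^2$ depend only on $\tau$. By (F1), rotating $\tau$ by an angle $\psi$ multiplies them by $e^{\pm i\psi}$. Thus $|a_+|$ and $|a_-|$ are constant on $B$, and one of them, say $|a_+|$, is non-zero.

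Near each point there is exactly one choice of $\tau$ with $a_+^2>0$. These choices agree on overlaps. Pulling back the tautological ray of forms by them gives a global $\zeta$. The uniqueness statement is Proposition 4.2. $\Box$

A *$k$-th root* of $F(M)$ is the circle bundle of a line bundle $L$ with $L^k\cong K$. It covers $F(M)$ and carries the lifted Fefferman class.

**Corollary 1.** *If $V_\varphi$ in Theorem 1.2 is regular, then $M=B/S^1$ is strictly pseudoconvex, and $(B,[h])$ is globally a $k$-th root of $F(M)$ for some $k\geq1$. If $V_\varphi$ is also Killing, then $h$ is the lift of some $h_\theta$. Conversely, every root of $F(M)$, for every strictly pseudoconvex $M$, carries a twistor spinor with regular, isotropic, twisting Dirac current.*

**Proof:** The map $\tau:B\to F(M)$ is now globally defined and takes $V_\varphi$ to $Z$. So the period of $V_\varphi$ is $2\pi k$ for some $k\geq 1$, and $\tau$ is equivariant with respect to $z\mapsto z^k$. If $V_\varphi$ is Killing, the conformal factor between $h$ and $\tau^*h_\theta$ is a function on $M$ and can be absorbed into $\theta$. The converse follows from Theorem 1.1, applied to the lifted tautological pair. $\Box$

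**Remark.** Take $k=1$ and $M=\mathbb{RP}^5$, which is not spin. The spinor we obtain is locally $\phi_+$, so it satisfies all three conditions of [Ba]. Thus the quotient $B/S^1$ need not be spin, although [Ba, Theorem 2] asserts this. The projection of the spin structure used there requires the circle action to lift to it.

**Theorem 2.** *Let $B$ be compact, and let $\varphi$ be a twistor spinor whose Dirac current $V$ twists at some point or is timelike at some point. Let $G$ be the group of conformal transformations preserving $V$.*

1. *$V$ is Killing for a metric in $[h]$ if and only if its flow is relatively compact in $\mathrm{Conf}(B)$.*
2. *If $G$ is not compact, then $B$ is conformally flat.*
3. *If $G$ is not compact and $V$ twists somewhere, then $B$ is a quotient of the Einstein universe $\mathbb R\times S^{m-1}$ by a virtually cyclic group.*

*In particular, if $B$ is not conformally flat, then $V$ is Killing for a metric in $[h]$, and $\varphi$ has no zeros.*

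**Proof:** If $V$ twists somewhere, then $\alpha$ has rank greater than two by Proposition 3, and Propositions 8–10 apply to any diverging sequence. Otherwise $V$ is timelike somewhere, and Proposition 7 applies. This proves 2. and 3.; the deck group is virtually cyclic because it acts properly and cocompactly on a space with two ends.

In both cases, along any diverging sequence the conformal factors of the $f_k$ or of their inverses are unbounded. So the flow of a Killing field $V$ contains no diverging sequence. Conversely, if the flow is relatively compact, we average a metric over its closure. This proves 1.

Finally, let $V$ be Killing and $V(x)=0$. For every $\xi\in T_xB$, both $\nabla_\xi V$ and $-\nabla_\xi V$ lie in the closed future cone. So $\nabla V(x)=0$, and $V\equiv0$, a contradiction. $\Box$

**Theorem 3.** *Let $B$ be compact, and let $\varphi$ and $(V,\zeta)$ be as in Theorem 1.2. Exactly one of the following holds.*

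**(I)** *The flow of $V$ is periodic. Then $B/S^1$ is a compact strictly pseudoconvex orbifold, and $(B,[h])$ is a root of its Fefferman space.*

**(II)** *The closure of the flow is a torus of dimension at least two. Then, for a suitable normalization of $\zeta$, there are Fefferman pairs $(V_j,\zeta_j)$ of type (I) on $B$, with $V_j$ in the Lie algebra of this torus, such that*
$$\zeta=-i\,V\lrcorner\,d\zeta_j,\qquad V_j\to V,\qquad\mathfrak c(V_j,\zeta_j)\to[h]\ \text{ in }C^\infty .$$

**(III)** *$V$ is not Killing for any metric in $[h]$. Then $B$ is a quotient of $\mathbb R\times S^{2n+1}$ by a virtually cyclic group.*

*In every even dimension $m\geq 4$ all three cases occur, and (II) occurs on manifolds that are not conformally flat.*

**Proof:** By Theorem 2, either (III) holds or the closure of the flow is a torus $\mathbb T$. If $\dim\mathbb T=1$, the circle acts locally freely, because $V$ has no zeros. Its slices are strictly pseudoconvex orbifold charts, and the proof of Corollary 1 gives (I).

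Let $\dim\mathbb T\ge2$. Normalize $\zeta$ to have length one for a $\mathbb T$-invariant Riemannian metric. By the uniqueness in Theorem 1.2, the torus multiplies $\zeta$ by a character. Write its differential as $i\chi$, so that $\chi(V)=1$. Since $\chi$ is integral, the generators of circle subgroups are dense in the hyperplane $\chi=1$. Proposition 5 now gives (II).

Case (I) is realized by $F(M)$ for any compact $M$. For (II), take a compact non-spherical $M$ with a non-trivial CR circle action. Then a two-torus acts on $F(M)$, and $F(M)$ is not conformally flat [BDS]. Apply Proposition 5 with an irrational $V'$ close to $Z$, and then Theorem 1.1. The resulting class is still not flat.

For (III), let $g$ generate an unbounded group of CR automorphisms of $S^{2n+1}$. It acts on $F(S^{2n+1})$ and preserves the tautological pair. Choose a lift $\gamma$ to the universal covering $\mathbb R\times S^{2n+1}$ that increases the first coordinate by at least 1 everywhere. The pair descends to the compact quotient by $\langle\gamma\rangle$. A metric on this quotient for which $V$ is Killing would give a $g$-invariant contact form. Then $g$ would preserve a Riemannian metric on $S^{2n+1}$, which is impossible. $\Box$

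**Remark.** The hypothesis on $V$ in Theorem 2 cannot be dropped. Let $B=(\Gamma\backslash SL_2(\mathbb R))\times Y$, where $\Gamma$ is a cocompact lattice and the first factor has the bi-invariant metric of curvature $-1$. Let $Y=S^2\times S^3$ carry a Sasaki–Einstein metric. Then $B$ is not conformally flat.

Choose a left-invariant spinor $a\neq0$ on the first factor with $\langle a,a\rangle=0$. It is a Killing spinor with number $\lambda=\pm\frac i2$, and $V_a$ is left-invariant and isotropic [BL, §5]. Let $b$ be a Killing spinor on $Y$ with number $\frac12$ [BFGK]. It has constant length.

Vectors $\xi,\eta$ tangent to the two factors act on the spinors of $B$ by $\xi\otimes1\otimes\sigma_1$ and $1\otimes\eta\otimes\sigma_2$, where $\sigma_1,\sigma_2$ are Pauli matrices. Choose $w\ne0$ with $\lambda\sigma_1w=\frac12\sigma_2w$. Then $\varphi=a\otimes b\otimes w$ satisfies
$$\nabla_v\varphi=v\cdot(a\otimes b\otimes\lambda\sigma_1w)\qquad\text{for all }v\in TB,$$
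so it is a twistor spinor. Since $\langle a,a\rangle=0$, its Dirac current is a constant multiple of $V_a$. This field generates the horocycle flow, which is isometric but not relatively compact. So statements 1 and 2 of Theorem 2 both fail for this spinor.

## References

[Ba] H. Baum, *Lorentzian twistor spinors and CR-geometry*, Differential Geom. Appl. 11 (1999); arXiv:math/9803090.

[BDS] D. Burns, K. Diederich, S. Shnider, *Distinguished curves in pseudoconvex boundaries*, Duke Math. J. 44 (1977).

[BEG] T. N. Bailey, M. G. Eastwood, A. R. Gover, *Thomas's structure bundle for conformal, projective and related structures*, Rocky Mountain J. Math. 24 (1994).

[BFGK] H. Baum, T. Friedrich, R. Grunewald, I. Kath, *Twistors and Killing Spinors on Riemannian Manifolds*, Teubner, 1991.

[BL] H. Baum, F. Leitner, *The twistor equation in Lorentzian spin geometry*, Math. Z. 247 (2004); arXiv:math/0305063.

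[CG1] A. Čap, A. R. Gover, *CR-tractors and the Fefferman space*, Indiana Univ. Math. J. 57 (2008); arXiv:math/0611938.

[CG2] A. Čap, A. R. Gover, *A holonomy characterisation of Fefferman spaces*, Ann. Global Anal. Geom. 38 (2010); arXiv:math/0611939.

[DFMPZ] S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing, A. Zeghib, *A local Lorentzian Ferrand–Obata theorem for conformal vector fields*, arXiv:2511.03713.

[F1] C. Frances, *Sur le groupe d'automorphismes des géométries paraboliques de rang 1*, Ann. Sci. École Norm. Sup. 40 (2007), 741–764.

[F2] C. Frances, *Causal conformal vector fields, and singularities of twistor spinors*, Ann. Global Anal. Geom. 32 (2007).

[Gr] C. R. Graham, *On Sparling's characterization of Fefferman metrics*, Amer. J. Math. 109 (1987).

[Ka] Y. Kamishima, *Conformally Lorentz parabolic structure and Fefferman Lorentz metrics*, arXiv:0911.0867.

[Ko] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

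[Le1] F. Leitner, *About twistor spinors with zero in Lorentzian geometry*, SIGMA 5 (2009), 079.

[Le2] F. Leitner, *Applications of Cartan and tractor calculus to conformal and CR-geometry*, Habilitationsschrift, Stuttgart, 2007.

[Le3] F. Leitner, *A remark on conformal SU(p,q)-holonomy*, arXiv:math/0604393.

[Lee] J. M. Lee, *The Fefferman metric and pseudohermitian invariants*, Trans. Amer. Math. Soc. 296 (1986).

[Ru] P. Rukimbira, *Chern–Hamilton's conjecture and K-contactness*, Houston J. Math. 21 (1995).

[Zh] N. I. Zhukova, *Attractors of foliations with transversal parabolic geometry of rank one*, Math. Notes 93 (2013), 928–931.
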